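\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\down}{{\downarrow}}
\newcommand{\Pow}{\mathsf{Pow}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{On the constructive Tarski theorem: a proof without stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curi's constructive version of Tarski's fixed point theorem is proved in
CZF + wREA without transfinite iteration. One application of Set Induction
and one of weak regularity show that every closed class contains a closed
set. Tarski's intersection argument then applies.
\end{abstract}

\maketitle

\section*{Introduction}

Tarski \cite{T} found the least fixed point of a monotone map $\Gamma$ on a
complete lattice as the meet of all $q$ with $\Gamma(q)\leq q$. For an
inductive definition this amounts to intersecting all the closed sets. In the
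constructive set theory CZF one can still write down this intersection, and it
is still closed. But it is only given as a class, and without full Separation
there is no immediate reason for it to be a set.

The established remedy is to build the least closed class from below. Aczel
\cite{A82,A86} defines a hierarchy of stages indexed by arbitrary sets, and
shows that its union is the least closed class. For a bounded inductive
definition the stages are sets, and the weak regular extension axiom wREA
provides a point at which they stop growing; see \cite[Section 5]{AR}. Curi
\cite{C15} extended this construction to complete lattices. His main theorem
says that, in CZF + wREA, a bounded abstract inductive definition on a
set-presented lattice defines a set, so that the associated monotone map has a
least fixed point. He also records a referee's translation of abstract
inductive definitions into ordinary ones; this shortens the exposition by
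leaving the construction of the stages to \cite{AR}. The theory is developed
further in \cite{C18}. In Ray's type-theoretic version \cite{R}, the least
closed class is supplied by a postulated quotient inductive type.

Here I prove Curi's theorem, with the same hypotheses and in the same system,
by returning to Tarski's argument. The missing fact is that
\begin{center}
\emph{every closed class contains a closed set.}
\end{center}
Applied to the intersection of all closed sets, it shows that this
intersection is a set. Since \emph{any} closed subset will do, no hierarchy
has to be constructed. It is enough to work with relations satisfying an
inclusion in place of a recursion equation. The full relation is one of these,
and intersecting them preserves the inclusion.

Three ingredients are borrowed, besides Tarski's argument. The use of weak
regularity in Lemma \ref{closed} is the last step of Aczel's proof. Treating
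joins as additional rules, as the operator $T$ below does, is the idea of the
referee's remark in \cite[Section 4]{C15}. Intersecting relations closed under
a recursion clause is familiar from the proof of the recursion theorem for
$\mathbb N$ in \cite[Section 12]{H}. What I have not found in earlier work is
Lemma \ref{inside}, and its use in place of the whole theory of stages.

Sections \ref{cst} and \ref{aid} fix the definitions, and Section \ref{main}
contains the proof. No theorem on inductive definitions or on definition by
recursion is assumed.

\section{Constructive set theory}\label{cst}

The logic is intuitionistic. The system CZF \cite{AR} has the axioms of
Extensionality, Pair, Union and Infinity, the schemes of Restricted Separation
and Subset Collection, and the following two schemes, in which $\phi$ is an
arbitrary formula.
\begin{enumerate}
\item \emph{Strong Collection.} If $(\forall y\in x)\exists z\,\phi(y,z)$,
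there is a set $K$ such that $(\forall y\in x)(\exists z\in K)\phi(y,z)$ and
$(\forall z\in K)(\exists y\in x)\phi(y,z)$.
\item \emph{Set Induction.} If $(\forall y\in x)\phi(y)$ implies $\phi(x)$ for
every $x$, then $\forall x\,\phi(x)$.
\end{enumerate}
Strong Collection gives Replacement, hence cartesian products and unions of
set-indexed families of sets. Subset Collection is needed only for
Exponentiation: the functions from a set $Z$ to a set $X$ form a set $X^Z$.
Classes are given by formulas with parameters, statements about all classes
are schemes, and $\Pow(X)$ is the class of subsets of $X$.

A transitive inhabited set $A$ is \emph{weakly regular} if, for all $Z\in A$
and all sets $E\subseteq Z\times A$,
\[
(\forall z\in Z)(\exists y\in A)\,(z,y)\in E
\ \Longrightarrow\
(\exists x\in A)(\forall z\in Z)(\exists y\in x)\,(z,y)\in E .
\]
The axiom wREA says that each set is included in some weakly regular set.

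\section{Abstract inductive definitions}\label{aid}

We use the notions of \cite{C15}. A \emph{$\bigvee$-semilattice} is a
partially ordered class $L$ in which all subsets have joins. It is
\emph{set-generated} by a set $B\subseteq L$ if, for each $a\in L$, the class
$\down a\equiv\{b\in B\mid b\leq a\}$ is a set with join $a$. It is
\emph{set-presented} if, moreover, there is a map $D:B\to\Pow(\Pow(B))$ such
that, for $b\in B$ and $U\in\Pow(B)$,
\[
b\leq\bigvee U\iff(\exists W\in D(b))\ W\subseteq U .
\]
In particular, $b\leq\bigvee W$ whenever $W\in D(b)$.

An \emph{abstract inductive definition} on $L$ is a class
$\Phi\subseteq B\times L$. A class $Y\subseteq B$ is \emph{$\Phi$-closed}, or
simply \emph{closed}, if
\begin{itemize}
\item[(C1)] $\down\bigvee U\subseteq Y$ for every set $U\subseteq Y$;
\item[(C2)] $b\in Y$ whenever $(b,a)\in\Phi$ and $\down a\subseteq Y$.
\end{itemize}
$\Phi$ is \emph{bounded} if $\Phi_a\equiv\{b\in B\mid (b,a)\in\Phi\}$ is a set
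for each $a\in L$, and there is a set $\alpha$, called a \emph{bound}, such
that $\down a$ is an image of a member of $\alpha$ whenever $(b,a)\in\Phi$.

Let $\Phi$ be bounded, with bound $\alpha$. For $a\in L$ the class
\[
S(a)\equiv\{b\in B\mid(\exists a'\leq a)\,(b,a')\in\Phi\}
=\bigcup_{Z\in\alpha}\ \bigcup_{f\in(\down a)^Z}\Phi_{\bigvee\ran f}
\]
is a set, by Exponentiation, Replacement and Union. The equality holds because
every $f:Z\to\down a$ has $\bigvee\ran f\leq a$, while a map $f$ onto
$\down a'\subseteq\down a$ has $\bigvee\ran f=a'$. (This is the usual proof
that bounded definitions are local \cite{AR,C15}.) The monotone map associated
with $\Phi$ is
\[
\Gamma_\Phi:L\to L,\qquad\Gamma_\Phi(a)\equiv\bigvee S(a).
\]

To handle (C1) and (C2) together we use the monotone operator
\[
T:\Pow(B)\to\Pow(B),\qquad
T(U)\equiv\Bigl(\down\bigvee U\Bigr)\cup S\Bigl(\bigvee U\Bigr).
\]
For every closed class $Y$ and every set $U$,
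\begin{equation}\label{sound}
U\subseteq Y\ \Longrightarrow\ T(U)\subseteq Y .
\end{equation}
Indeed, $\down\bigvee U\subseteq Y$ by (C1). Hence $\down a'\subseteq Y$ for
all $a'\leq\bigvee U$, and so $S(\bigvee U)\subseteq Y$ by (C2).

\section{Tarski's fixed point theorem}\label{main}

The following theorem and its corollary are the main results of \cite{C15}.

\begin{thm}[CZF + wREA]\label{set}
If $\Phi$ is a bounded abstract inductive definition on a set-presented
$\bigvee$-semilattice $L$, then the least $\Phi$-closed class
$\mathcal I(\Phi)$ exists and is a set.
\end{thm}

Fix a bound $\alpha$ and, by wREA, a weakly regular set
$A\supseteq\alpha\cup\bigcup_{b\in B}D(b)$. For a set $R\subseteq A\times B$
and any set $x$, define the sets
\[
R[x]\equiv\{b\in B\mid(\exists y\in x)\,(y,b)\in R\},\qquad
R'\equiv\bigcup_{y\in A}\{y\}\times T(R[y]).
\]
Call $R$ \emph{stable} if $R'\subseteq R$. The map $R\mapsto R'$ is monotone.
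Therefore $R'$ is stable if $R$ is, and the intersection
$\{r\in A\times B\mid(\forall R\in K)\,r\in R\}$ of any set $K$ of stable
relations is stable.

\begin{lem}\label{inside}
Let $Y$ be a closed class. For every set $x$ there is a stable $R$ with
$R[x]\subseteq Y$.
\end{lem}

\begin{proof}
By Set Induction, assume the claim for all $y\in x$. Strong Collection gives a
set $K$ of stable relations containing, for each $y\in x$, some $R$ with
$R[y]\subseteq Y$. The intersection $Q$ of $K$ is stable, and $Q[y]\subseteq Y$
for all $y\in x$. Then $Q'$ is stable, and by \eqref{sound}
\[
Q'[x]\subseteq\bigcup_{y\in x}T(Q[y])\subseteq Y.\qedhere
\]
\end{proof}

\begin{lem}\label{closed}
If $R$ is stable, the set $R[A]$ is closed.
\end{lem}

\begin{proof}
Suppose $U\subseteq R[A]$ is the image of some $Z\in A$ under a function $f$.
Weak regularity, applied to $\{(z,y)\in Z\times A\mid(y,f(z))\in R\}$, gives
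$x\in A$ with $U\subseteq R[x]$. Then
$\{x\}\times T(U)\subseteq R'\subseteq R$, so $T(U)\subseteq R[A]$.

For (C1), let $b\in\down\bigvee V$ with $V$ a subset of $R[A]$. There is
$W\in D(b)$ with $W\subseteq V$. As $W\in A$, we may take $U=W$ and get
$b\in T(W)\subseteq R[A]$. For (C2), let $(b,a)\in\Phi$ with
$\down a\subseteq R[A]$. As $\alpha\subseteq A$, we may take $U=\down a$ and
get $b\in T(\down a)\subseteq R[A]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{set}]
By Lemma \ref{inside} with $x=A$, and Lemma \ref{closed}, every closed class
contains a closed set. Hence every closed class contains
\[
I\equiv\{b\in B\mid b\in X\text{ for every closed set }X\}.
\]
Conditions (C1) and (C2) pass to intersections, so $I$ is closed, and is thus
the least closed class. Being closed, $I$ contains a closed set $X$. As also
$I\subseteq X$, the class $I=X$ is a set.
\end{proof}

\begin{cor}[CZF + wREA]\label{tarski}
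Let $L$ be a set-presented $\bigvee$-semilattice, and let $\Gamma=\Gamma_\Phi$
for a bounded abstract inductive definition $\Phi$ on $L$. Then
$p=\bigvee\mathcal I(\Phi)$ is the least fixed point of $\Gamma$.
\end{cor}

\begin{proof}
Write $I$ for the set $\mathcal I(\Phi)$. By \eqref{sound},
$S(p)\subseteq T(I)\subseteq I$, so $\Gamma(p)\leq p$.

Suppose $\Gamma(q)\leq q$. The set $\down q$ clearly satisfies (C1). It
satisfies (C2) as well: if $(b,a)\in\Phi$ and $\down a\subseteq\down q$, then
$a\leq q$, whence $b\leq\Gamma(q)\leq q$. So $I\subseteq\down q$ and
$p\leq q$. This applies to every fixed point $q$. By monotonicity it also
applies to $q=\Gamma(p)$, which gives $p=\Gamma(p)$.
\end{proof}

\section{Concluding remarks}

Apart from forming sets by Replacement, the proof uses Strong Collection once,
Set Induction once and weak regularity once. The proof in
\cite[Section 4]{C15} has four explicit applications of Collection, three of
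Set Induction and two of weak regularity, and it rests on a calculus for a
closure operator on classes.

One can also deduce Theorem \ref{set} from Aczel's theorem on bounded
inductive definitions, by letting $b$ follow from each $W\in D(b)$ and from
each $\down a$ with $(b,a)\in\Phi$. Written out, that proof shares with ours
the locality argument of Section \ref{aid} and the regularity argument of
Lemma \ref{closed}. In addition it must assemble the stages from
approximations, verify their recursion equation, show that they are sets, and
show by a further induction that they lie in every closed class. Quoting the
recursion theorem for $\in$ packages the first three of these tasks. Here
Lemma \ref{inside}, with Tarski's intersection, replaces all four.

The class $I$ is described by a quantifier over all sets, but Separation is
never applied to this description. It enters only the instances of Set
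Induction and Strong Collection in Lemma \ref{inside}, and CZF has these for
all formulas. Thus no principle beyond those of \cite{C15} is used. That paper
also shows, on the way to the main theorem, that a least closed \emph{class}
exists when $\Phi$ is unbounded. This auxiliary result is neither used nor
reproved here.

Finally, \cite{C15} shows that with full Separation every monotone map
$\Gamma$ on a set-generated $\bigvee$-semilattice has a least fixed point.
This needs no stages either. By Separation,
\[
P\equiv\{b\in B\mid(\forall q\in L)(\Gamma(q)\leq q\to b\leq q)\}
\]
is a set; let $p=\bigvee P$. If $\Gamma(q)\leq q$, then $p\leq q$, and so
$\Gamma(p)\leq q$. Hence $\down\Gamma(p)\subseteq P$ and $\Gamma(p)\leq p$.
Taking $q=\Gamma(p)$ shows, as in \cite{T}, that $p$ is the least fixed point.

\end{document}
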